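# Generalized reflected BSDEs with optional drivers and an arbitrary random horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and stability for reflected BSDEs in an arbitrary filtration, with an optional barrier and an optional làdlàg driver. The driver may share infinitely many jumps with the martingale part. The condition on the martingale variable is $\kappa+\beta^{-1/2}<1$, and the theorem fails whenever $\kappa+\beta^{-1/2}\ge1$. We then solve and reduce the random-horizon equation of Aksamit, Li and Rutkowski with no positivity assumption on the Azéma supermartingale.

## 1. Introduction

Let $\mathbb G$ be the progressive enlargement of a filtration $\mathbb F$ by a random time $\vartheta$, and let $G_t=\mathbb P(\vartheta>t\mid\mathcal F_t)$. Let $\tau$ be a finite $\mathbb F$-stopping time and $\rho=\tau\wedge\vartheta$. Up to sign conventions, Aksamit, Li and Rutkowski [1] study
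$$
\begin{aligned}
\hat Y_t={}&\hat X_\rho+\int_{(t,\rho]}f(\hat Y,Z,U)\,dD^r+\sum_{t\le s<\rho}g_s(\hat Y_s,Z_s,U_s)\Delta^+D_s\\
&-\int_{(t,\rho]}Z\,d\tilde W-\int_{(t,\rho]}U\,dN+K_\rho-K_t,\qquad \hat Y\ge\hat X .
\end{aligned}\tag{1}
$$
The driver $D$ is optional and làdlàg, $\tilde W$ is the $\mathbb G$-martingale part of a reference martingale, and $N$ is the optional default martingale. Definitions are in Sections 2 and 5.

### Previous results

* In [1], equation (1) is reduced to $\mathbb F$ when $G>0$. Section 5 there extends this to a special class of times and points out obstacles beyond it. Existence is obtained when the driver has finitely many jumps (§§9, 12–14).
* Li, Liu and Rutkowski [12] prove well-posedness for continuous drivers and generators depending on $y$ only.
* Alsheyab and Choulli [4] treat Brownian $\mathbb F$ with driver $dt$, and in [5] they reduce Snell envelopes. Both papers assume $G>0$.
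* Ouknine and Elmansouri [15] characterize the transfer of Skorokhod conditions and reconstruct solutions for Brownian Cox models with continuous barriers. They leave aside general optional barriers, non-Cox times and uniqueness among all $\mathbb G$-solutions.
* In a general filtration, Possamaï and Rodrigues [16] treat optional barriers. Their driver $C$ is predictable, their generator is Lipschitz, and they require $\alpha^2\Delta C\le\mathrm{const}<1$, where $\alpha$ controls all Lipschitz constants. Cohen and Elliott [7] restrict only the constant in $y$, but have a deterministic driver and no barrier.

### New results

1. **Theorem 1** gives well-posedness for optional làdlàg drivers with any number of jumps. The generator need not be Lipschitz in $y$. For a predictable generator $h(Y_{s-},Z_s)$, no smallness of the jumps relative to the Lipschitz constant in $z$ is needed, even with reflection. The threshold in the theorem is exact.
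2. **Theorems 2 and 3** give a bijective reduction and well-posedness of (1), for every random time $\vartheta>0$ and optional barriers.
3. **Theorem 4** removes three hypotheses from the Brownian existence theorems of [1], on a bounded horizon: positivity of $G$, finitely many jumps, and a càdlàg barrier. It also finds the exact Lipschitz threshold for uniqueness.

Our equations are scalar. At a jump, $Y_{s-}$ and $Y_s$ enter through separate terms, whereas [16] allows joint dependence and uses different weighted spaces.

We borrow stochastic exponential weights from [7, 16], generators depending on the whole martingale from [14], continuation from [10], and a domination condition of the kind used in [11]. In the Brownian case with driver $dt$, the sufficiency of $\beta>1$ appears in [13].

## 2. The well-posedness theorem

The filtration satisfies the usual conditions and $T$ is a finite stopping time. All processes are optional and stopped at $T$, and all stopping times are at most $T$.

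For a làdlàg process put $\Delta V=V-V_-$ and $\Delta^+V=V_+-V$. Finite variation (FV) terms and local martingale terms start at $0$. For FV $V$, let $V^r=V-\sum_{s<\cdot}\Delta^+V_s$, let $V^c$ be its continuous part, and let $\operatorname{Var}_t(V)$ be its variation on $[0,t]$. Integrals $H\cdot V$ are over $(0,t]$.

Let $C$ be predictable, càdlàg and increasing, and let $D$ be làdlàg and increasing. A *generator* is a map
$$
F(Y,M)_t=\int_0^t h^M_s(Y_{s-})\,dC_s+\int_0^t f^M_s(Y_s)\,dD^r_s+\sum_{s<t}g^M_s(Y_s)\Delta^+D_s ,
$$
where $M$ is a martingale, $h^M(y)$ is predictable, and $f^M(y),g^M(y)$ are optional. Signed and vector drivers take this form once their densities are absorbed into the generator.

The barrier $X$ is optional with values in $[-\infty,\infty)$. Put $X^\leftarrow_t=\limsup_{s\uparrow t,\,s<t}X_s$. Given a terminal value $\xi$ and an FV *forcing* $V$, a *solution* is a triple $(Y,M,K)$ such that $M$ is a local martingale, $K$ is increasing, $K^r$ is predictable, and
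$$
\begin{gathered}
Y=Y_0-F(Y,M)-V-K+M,\qquad Y_T=\xi,\qquad Y\ge X\text{ on }[0,T),\\
\int_0^T1_{\{Y_->X^\leftarrow\}}\,dK^r=\sum_{s<T}1_{\{Y_s>X_s\}}\Delta^+K_s=0 .
\end{gathered}\tag{2}
$$
The choice $X=-\infty$ gives the equation without reflection.

**Weights.** Fix nonnegative processes $\lambda$ (predictable), $\mu$ and $\nu$ with
$$
\lambda\Delta C<1,\qquad \nu\Delta^+D<1,\qquad \int_0^T\lambda\,dC+\int_0^T\mu\,dD^r+\sum\nu\Delta^+D<\infty .
$$
Fix also a predictable càdlàg increasing process $\Lambda$ and constants $\beta>0$, $\kappa\ge0$. Let $w=\mathcal E(\beta\Lambda)$ be the stochastic exponential, and put
$$
\Phi_t=e^{(\lambda\cdot C^c+\mu\cdot D^c)_t}\prod_{0<s\le t}\frac{1+\mu_s\Delta D_s}{1-\lambda_s\Delta C_s}\prod_{s<t}\frac1{1-\nu_s\Delta^+D_s},\qquad
\Phi^\circ=\frac{\Phi_-}{1-\lambda\Delta C}.
$$
Define spaces $\mathcal S$ of làdlàg processes, $\mathcal H$ of martingales and $\mathcal V$ of FV processes by
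$$
\|Y\|_{\mathcal S}=\|\sup\Phi|Y|\|_2,\qquad 
\|M\|_{\mathcal H}^2=\mathbb E\int_0^Tw(\Phi^\circ)^2d[M],
$$
$$
\|V\|_{\mathcal V}=\Big\|\int_0^T\sqrt w\,\Phi^\circ|dV^r|+\sum\sqrt w\,\Phi_+|\Delta^+V|\Big\|_2 .
$$
Put $\|\xi\|_w=\|\sqrt{w_T}\,\Phi_T\xi\|_2$. For FV $V$ and optional $\alpha$, define the càdlàg process
$$V^{[\alpha]}_t=V^r_t+\sum_{0<s\le t}\alpha_s\Delta^+V_s .$$

**Hypotheses.** These are required for all $M,M'\in\mathcal H$.

**(H1)** The fields $h^M,f^M,g^M$ are continuous in $y$. For constant $Y$, the three terms of $F(Y,M)$ converge absolutely a.s.

**(H2)** The functions $h^M(y)-\lambda y$, $f^M(y)-\mu y$ and $g^M(y)-\nu y$ are nonincreasing. The function $y+f^M(y)\Delta D$ is $(1+\mu\Delta D)$-Lipschitz.

**(H3)** The field $g_0^M$ does not depend on $M$. For every làdlàg $Y$ and optional $\alpha$ with $|\alpha|\le\Phi_+/\Phi^\circ$, the process $J=F(Y,M)-F(Y,M')$ satisfies
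$$
J^{[\alpha]}=p\cdot\Lambda+L,\qquad p^2\,d\Lambda\le d\langle M-M'\rangle,\qquad d\langle L\rangle\le\kappa^2\,d\langle M-M'\rangle
$$
for some predictable $p$ and locally square-integrable martingale $L$.

**(H4)** There is $S\in\mathcal S$ with $S\ge X$ on $[0,T)$, $\|S_T\|_w<\infty$, and $S=S_0-F(S,0)-V^S+M^S$ for some $V^S\in\mathcal V$ and $M^S\in\mathcal H$.

A $\mu$-Lipschitz $f$ satisfies (H2) whatever the size of $\Delta D$. In (H3), $\kappa$ measures only the martingale part of the generator. If $X\le c$, then (H4) holds with $S=c$ as soon as $\|c\|_w<\infty$ and $F(c,0)\in\mathcal V$.

**Theorem 1.** *Assume (H1)–(H4) and $q:=\kappa+\beta^{-1/2}<1$. For every $\mathcal F_T$-measurable $\xi$ with $\|\xi\|_w<\infty$ and every $V\in\mathcal V$, equation (2) has a unique solution with $(Y,M)\in\mathcal S\times\mathcal H$. For two sets of data,*
$$
\|M-M'\|_{\mathcal H}\le\frac{\|\xi-\xi'\|_w+5\|V-V'\|_{\mathcal V}}{1-q},
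$$
*and $\|Y-Y'\|_{\mathcal S}$ is at most a universal multiple of the right side.*

*For every $\kappa\ge0$ and $\beta>0$ with $q\ge1$, existence or uniqueness fails for some data satisfying the other assumptions.*

If $\Lambda_T$ is bounded, the spaces do not depend on $\beta$, and the condition becomes $\kappa<1$.

The next lemma derives (H3) from Lipschitz bounds. For a triple $e=(e^h,e^f,e^g)$ of nonnegative processes, put
$$\mathcal Q(e)=(e^h)^2\cdot C+(e^f)^2\cdot D^r+\sum_{0<s\le\cdot}(e^g_s)^2\Delta^+D_s .$$
A superscript $\mathrm p$ denotes the compensator.

**Lemma 1.** *Let $\mathcal Q(\gamma)$ be locally integrable and let $g^M_0$ be independent of $M$. Suppose that for all $M,M'$ there is a triple $e$ with $d\mathcal Q(e)^{\mathrm p}\le d\langle M-M'\rangle$ and*
$$|h^M-h^{M'}|\le\gamma^he^h,\qquad |f^M-f^{M'}|\le\gamma^fe^f,\qquad (\Phi_+/\Phi^\circ)|g^M-g^{M'}|\le\gamma^ge^g .$$
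*If $(\gamma^f)^2\Delta D+(\gamma^g)^2\Delta^+D\le\kappa^2$, then (H3) holds with $\Lambda=\mathcal Q(\gamma)^{\mathrm p}$.*

*Proof.* For predictable $H,H'\ge0$, Cauchy–Schwarz gives
$$\Big(\mathbb E\int HH'\,|dJ^{[\alpha]}|\Big)^2\le\mathbb E\int H^2d\Lambda\ \ \mathbb E\int H'^2\,d\langle M-M'\rangle .$$
So $J^{[\alpha]}$ has locally integrable variation, and its compensator has the form $p\cdot\Lambda$. Take $H=|p|1_B$ and $H'=1_B$, for predictable $B$ with $\mathbb E\int_Bp^2d\Lambda<\infty$. This gives the bound on $p$.

The $h$-term is predictable, so $L$ is the compensated version of the remaining part $J'$ of $J^{[\alpha]}$. Hence $d\langle L\rangle\le d[J']^{\mathrm p}$. Finally, $(\Delta J')^2\le\kappa^2\Delta\mathcal Q(e)$ by Cauchy–Schwarz. ∎

In particular, $(\gamma^h)^2\Delta C$ is unrestricted.

## 3. Proof of well-posedness

### 3.1 Normalization

The product rule gives
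$$d(\Phi Y)^r=\Phi^\circ(dY^r+\lambda Y_-dC+\mu Y\,dD^r),\qquad \Delta^+(\Phi Y)=\Phi_+(\Delta^+Y+\nu Y\Delta^+D).$$
The process $\Phi^\circ\ge1$ is predictable and locally bounded. Replace $Y,X,S,\xi$ by their products with $\Phi$, and $M$ by $\Phi^\circ\cdot M$. Replace $V$ by $\Phi^\circ\cdot V^r+\sum_{s<\cdot}\Phi_{s+}\Delta^+V_s$, and likewise $K$. This maps solutions bijectively onto solutions for the fields
$$\Phi^\circ(h-\lambda\,\mathrm{id})(y/\Phi_-),\qquad\Phi^\circ(f-\mu\,\mathrm{id})(y/\Phi),\qquad\Phi_+(g-\nu\,\mathrm{id})(y/\Phi).$$

These fields are nonincreasing. The new jump map is $y\mapsto\Phi^\circ(\mathrm{id}+f\Delta D)(y/\Phi)$, which is 1-Lipschitz. The new $J^{[\alpha]}$ is $\Phi^\circ\cdot J^{[\alpha\Phi_+/\Phi^\circ]}$. Thus (H1)–(H4) and all norms carry over.

We may therefore assume $\lambda=\mu=\nu=0$ and $\Phi=1$. Call a generator *dissipative* if it does not depend on $M$ and satisfies (H1) and (H2) in this form.

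### 3.2 Two inequalities

**Lemma 2.** *Let $v=v_0-B-\ell-P+n$ be càdlàg and of class (D). Here $n$ is a local martingale, $B,\ell,P$ are càdlàg FV, and $\ell,P$ are predictable. Suppose*
$$v_-\,d\ell\le0,\qquad v_-\,dB^c\le0,\qquad |v+\Delta B|\le|v|.\tag{3}$$

*(a) For every stopping time $\sigma$, $\ |v_\sigma|\le\mathbb E\big[|v_T|+\int_{(\sigma,T]}|dP|\,\big|\,\mathcal F_\sigma\big]$.*

*(b) Let $P=P^0+p\cdot\Lambda$ with $p$ predictable, and put*
$$a_1=\|\sqrt{w_T}\,v_T\|_2,\qquad a_2=\Big\|\int\sqrt w\,|dP^0|\Big\|_2,\qquad a_3^2=\beta^{-1}\mathbb E\int wp^2d\Lambda .$$
*Then $\|\sup\sqrt w|v|\|_2\le2(a_1+a_2+a_3)$ and $\|n\|_{\mathcal H}\le a_1+2a_2+a_3$.*

*Proof.* (a) Let $s=\operatorname{sgn}(v_-)$, with $\operatorname{sgn}0=0$. Since $|v|\ge s(v+\Delta B)$, we have $|v|-|v_-|-s\Delta v\ge s\Delta B$. The Meyer–Tanaka formula and (3) give
$$d|v|\ge s\,(-dB^c-d\ell-dP+dn)\ge-|dP|+s\,dn .$$
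Localize and use class (D).

(b) We may assume the $a_i$ are finite. Since $d(1/w)=-\beta\,d\Lambda/w$, Cauchy–Schwarz gives
$$\sqrt{w_\sigma}\int_{(\sigma,T]}|p|\,d\Lambda\le\Big(\beta^{-1}\int_0^Twp^2d\Lambda\Big)^{1/2}.\tag{4}$$
The first bound follows from (a), (4) and Doob's inequality.

The process $e=v_--\Delta\ell-\Delta P$ is predictable and locally bounded, and $v+\Delta B=e+\Delta n$. Put
$$\Psi=wv^2-v_0^2-2we\cdot n-w\cdot[n].$$
We have $(v_--e)\cdot n=[\ell+P,n]$, a pure jump FV process. Itô's formula therefore shows that $\Psi$ is FV, with
$$d\Psi^c=\beta wv_-^2\,d\Lambda^c-2wv_-\,d(B^c+\ell^c+P^c),$$
$$\Delta\Psi=w\big(v^2-(v+\Delta B)^2\big)+we^2-w_-v_-^2 .$$
We claim that
$$d\Psi\ge-\beta^{-1}wp^2\,d\Lambda-2w_-|v_-|\,|dP^0|.\tag{5}$$
For the continuous part, use (3) and $\beta v_-^2-2v_-p\ge-p^2/\beta$. At a jump, (3) gives
$$|v_-|\le|v_--\Delta\ell|\le|e+p\Delta\Lambda|+|\Delta P^0|.$$
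For nonnegative numbers, $x\le b+c$ implies $x^2\le b^2+2xc$. Also
$$(e+p\Delta\Lambda)^2\le(1+\beta\Delta\Lambda)(e^2+\beta^{-1}p^2\Delta\Lambda).$$
As $w=w_-(1+\beta\Delta\Lambda)$, we get
$$w_-v_-^2\le we^2+\beta^{-1}wp^2\Delta\Lambda+2w_-|v_-||\Delta P^0|,$$
which proves (5).

Now localize $we\cdot n$ and take expectations. The first bound justifies the limit and yields
$$\|n\|_{\mathcal H}^2\le a_1^2+a_3^2+4a_2(a_1+a_2+a_3)\le(a_1+2a_2+a_3)^2.\qquad∎$$

The next lemma puts the difference of two làdlàg reflected solutions in this form.

**Lemma 3.** *Let $(Y_i,M_i,K_i)$, $i=1,2$, solve (2) with the same dissipative generator and barrier, and with forcings $V_i$. Put $y=Y_1-Y_2$, $v=y_+$ and $V=V_1-V_2$. Then $|y|\le|v+\Delta^+V|$. Moreover, there are an optional $\alpha$ with $|\alpha|\le1$ and processes $B,\ell$ as in Lemma 2, satisfying (3), such that*
$$v=v_0-B-\ell-V^{[\alpha]}+M_1-M_2 .$$
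*If $y$ is of class (D) and $\mathbb E\operatorname{Var}_T(V)<\infty$, then*
$$|y_\sigma|\le\mathbb E\big[|y_T|+\operatorname{Var}_T(V)\mid\mathcal F_\sigma\big].\tag{6}$$

*Proof.* Write $F(Y_1)-F(Y_2)=I^h+I^f+I^g$ and $k=K_1-K_2$. Put $\ell=I^h+k^r$, which is predictable. Monotonicity and the Skorokhod conditions give
$$y_-\,d\ell\le0,\qquad y\,\Delta^+(I^g+k)\le0 .$$
Since $y=v+\Delta^+V+\Delta^+(I^g+k)$, it follows that $|y|\le|v+\Delta^+V|$.

By (H2), $|y+\Delta I^f|\le|y|$. Hence $y+\Delta I^f=\alpha(v+\Delta^+V)$ for an optional $\alpha$ with $|\alpha|\le1$. The stated decomposition holds with
$$B=I^f+\sum_{0<s\le\cdot}\big(\Delta^+(I^g+k)_s+(1-\alpha_s)\Delta^+V_s\big).$$
We have $v+\Delta B=\alpha v$ and $dB^c=(f(Y_1)-f(Y_2))\,dD^c$, so (3) holds.

For (6), note that $v$ is of class (D). Apply Lemma 2(a) with $P$ the compensator of $V^{[\alpha]}$, and use $|y_\sigma|\le|v_\sigma|+|\Delta^+V_\sigma|$. ∎

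### 3.3 Dissipative generators

We use the classical theorem on Snell envelopes and their Mertens decomposition ([8, Ch. II]; see also [9] and [16, §4]). If $F=0$ and $|\xi|+\sup_{t<T}X_t^++\operatorname{Var}_T(V)$ is integrable, then (2) has a class (D) solution, given by
$$Y_\sigma=\operatorname*{ess\,sup}_{\sigma'\ge\sigma}\mathbb E[X_{\sigma'}+V_{\sigma'}-V_\sigma\mid\mathcal F_\sigma],\qquad X_T:=\xi.\tag{7}$$
No lower bound on $X$ is needed. Indeed, replacing $X+V$ by its maximum with $\mathbb E[\xi+V_T\mid\mathcal F_\cdot]-1$ changes neither the envelope nor the contact sets. The solution is unique by (6).

**Lemma 4.** *Let $F$ be dissipative with $h(0)=f(0)=g(0)=0$. Let $X\le0$ on $[0,T)$ and $\zeta=|\xi|+\operatorname{Var}_T(V)\in L^2$. Then (2) has a solution with $Y\in\mathcal S$.*

*Proof.* **Step 1.** Suppose $\operatorname{Var}_T(F(Y)-F(Y'))\le c\sup|Y-Y'|$ for a constant $c$. Each $tF$, $0\le t\le1$, is dissipative, and the lemma holds for $t=0$ by (7).

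Suppose it holds for $tF$. Map $Y\in\mathcal S$ to the solution with generator $tF$ and forcing $V+\varepsilon F(Y)$. By (6) and Doob's inequality, this map is $2c\varepsilon$-Lipschitz on $\mathcal S$. So the lemma holds for $(t+\varepsilon)F$ whenever $2c\varepsilon<1$. Finitely many steps reach $t=1$.

**Step 2.** For an integer $r$, define the finite increasing processes
$$\Theta^{h,r}=(h(-r)-h(r))\cdot C,\qquad\Theta^{f,r}=(f(-r)-f(r))\cdot D^r,$$
$$\Theta^{g,r}=\sum_{s\le\cdot}(g_s(-r)-g_s(r))\Delta^+D_s .$$
Interpolate $h$ linearly at the points $j/k$, $|j|\le k^2$, and extend it by constants outside $[-k,k]$. Multiply by $1_{\{\Theta^{h,k}\le c_k\}}$ and call the result $h^k$. Define $f^k$ and $g^k$ likewise. Choose $c_k$ so that, with probability at least $1-2^{-k}$, none of the three indicators ever vanishes.

The resulting generator $F^k$ is dissipative, and Step 1 applies with $c=3kc_k$. Let $Y^k$ be its solution. Zero solves the equation with zero data, so (6) gives $|Y^k|\le\Xi:=\mathbb E[\zeta\mid\mathcal F_\cdot]$. Put $\Xi^*=\sup\Xi\in L^2$.

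By continuity in $y$, Borel–Cantelli and pathwise dominated convergence, there are random variables $\varepsilon_k\to0$ a.s. such that
$$\operatorname{Var}_T(F^k(Y)-F(Y))\le\varepsilon_k\quad\text{whenever }|Y|\le\Xi .$$

Given $\delta>0$, choose a stopping time $\sigma$ and constants $r,b$ with
$$\mathbb P(\sigma<T)\le\delta,\qquad\Xi\le r\text{ on }[0,\sigma),\qquad\Theta^{h,r}_\sigma+\Theta^{f,r}_{\sigma-}+\Theta^{g,r}_{\sigma-}\le b .$$
This is possible because $\Theta^{h,r}$ is predictable, hence locally bounded. By (H2), $|f(y)|\Delta D\le2|y|$, and the same holds for $f^k$. So for $|Y|\le\Xi$, both $F(Y)$ and $F^k(Y)$ have variation at most $b+2\Xi^*$ on $[0,\sigma]$.

Apply (6) on $[0,\sigma]$, treating $F^j(Y^j)-F^k(Y^j)$ as a forcing. We obtain
$$\|Y^k-Y^j\|_{\mathcal S}\le6\|\Xi^*1_{\{\sigma<T\}}\|_2+2\|(\varepsilon_k+\varepsilon_j)\wedge(2b+4\Xi^*)\|_2 .$$
Letting $j,k\to\infty$ and then $\delta\to0$ shows that $Y^k\to Y$ in $\mathcal S$, for some $Y$.

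Dominated convergence gives $\operatorname{Var}_\sigma(F^k(Y^k)-F(Y))\to0$ in $L^2$. By (6) for the zero generator, $Y$ is therefore the solution on $[0,\sigma]$ with zero generator, terminal value $Y_\sigma$ and forcing $V+F(Y)$.

The corresponding pairs $(M,K)$ are consistent as $\sigma$ varies, by uniqueness of the special semimartingale decomposition. Taking $\delta=2^{-i}$ and pasting gives a solution on $[0,T]$. ∎

### 3.4 The contraction

Let $J$ be as in (H3). By (4),
$$\Big\|\int|p|\,d\Lambda\Big\|_2\le\beta^{-1/2}\|M-M'\|_{\mathcal H},\qquad\|L\|_{\mathcal H}\le\kappa\|M-M'\|_{\mathcal H}.$$
Subtracting the cases $\alpha=\operatorname{sgn}\Delta^+J$ and $\alpha=0$ gives
$$\Big\|\sum|\Delta^+J|\Big\|_2\le2q\|M-M'\|_{\mathcal H}.\tag{8}$$
Thus $J$ is a martingale plus a process of square-integrable variation.

Fix $M\in\mathcal H$ and consider (2) with the *frozen* generator $F(\cdot,M)$. The equation for $Y-S$ has generator $F(S+\cdot,M)-F(S,M)$, barrier $X-S\le0$, and forcing
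$$V-V^S+F(S,M)-F(S,0).$$
Absorb the martingale part of this forcing into the unknown martingale. Lemma 4 then gives a frozen solution with $Y\in\mathcal S$, unique by (6). Denote its local martingale by $M^\sharp$.

Compare the frozen solutions for $(M_i,\xi_i,V_i)$, $i=1,2$, writing $\delta$ for differences. Regard both as solutions with generator $F(\cdot,M_1)$. Their forcings then differ by $\delta V+J$, where $J=F(Y_2,M_1)-F(Y_2,M_2)$.

Take $\alpha$ from Lemma 3. Write $J^{[\alpha]}=p\cdot\Lambda+L$ by (H3), and $(\delta V)^{[\alpha]}=P^0+L^0$ with $P^0$ the compensator. The standard $L^2$ inequalities for compensators give
$$\Big\|\int\sqrt w\,|dP^0|\Big\|_2\le2\|\delta V\|_{\mathcal V},\qquad\|L^0\|_{\mathcal H}\le\|\delta V\|_{\mathcal V}.$$
Lemma 2(b), with $n=\delta M^\sharp-L-L^0$, yields
$$\|\delta M^\sharp\|_{\mathcal H}\le\|\delta\xi\|_w+5\|\delta V\|_{\mathcal V}+(\kappa+\beta^{-1/2})\|\delta M\|_{\mathcal H}.\tag{9}$$

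The triple $(S,M^S,0)$ is the frozen solution for $(0,S_T,V^S)$. Comparing with it shows that $M^\sharp\in\mathcal H$. So $M\mapsto M^\sharp$ is a contraction of $\mathcal H$. Its fixed points correspond exactly to solutions of (2) in $\mathcal S\times\mathcal H$.

Inequality (9) gives the estimate for $M$. The estimate for $Y$ follows from $|y|\le|v|+|\Delta^+(\delta V+J)|$, Lemma 2(b) and (8). This proves the first part of Theorem 1. ∎

## 4. Sharpness

Let the filtration be generated by $\mathcal F_0$ and independent fair signs $\epsilon_k$ revealed at times $k=1,2,\dots$. Every martingale has $\Delta M_k=Z_k\epsilon_k$ with $Z$ predictable. Take $D_t=\lfloor t\rfloor$, $h=g=V=0$ and $X=-\infty$.

For $\kappa<1$, put
$$f^M_k=Z_k(\kappa\epsilon_k+1-\kappa).$$
Then (H1)–(H4) hold with $\Phi=1$, $S=0$ and $\Lambda=(1-\kappa)^2D$. We have $w_k=b^k$, where $b=1+\beta(1-\kappa)^2$. The equation reads
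$$\Delta Y_k=(1-\kappa)Z_k(\epsilon_k-1).$$

*If $q>1$, then $b<2$.* Let $T$ be the first $k$ with $\epsilon_k=-1$, and let $\xi=0$. For every constant $c$, the pair $Y=c1_{[0,T)}$, $Z=c/(2(1-\kappa))$ is a solution. It lies in $\mathcal S\times\mathcal H$ because $\sum b^k2^{1-k}<\infty$. So uniqueness fails.

*If $q=1$, then $b=2$.* Let $T\ge1$ be integer-valued and $\mathcal F_0$-measurable, with $\mathbb ET=\infty$. Let $\xi=1_{\{\epsilon_1=\dots=\epsilon_T=1\}}$, so that $\|\xi\|_w=1$. Backward induction forces
$$Y_k=1_{\{\epsilon_1=\dots=\epsilon_k=1\}},\qquad Z_k=\frac{Y_{k-1}}{2(1-\kappa)}.$$
Hence $\|M\|^2_{\mathcal H}=\mathbb ET/(2(1-\kappa)^2)=\infty$, and there is no solution in $\mathcal S\times\mathcal H$.

For $\kappa\ge1$, take $T=1$, $f^M_1=Z_1\epsilon_1$ and $\Lambda=0$. The equation forces $Y_0=\xi$, which is impossible for $\xi=\epsilon_1$. This completes the proof of Theorem 1. ∎

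The jump condition in (H2) cannot be dropped either. Let $T=1$, $\xi=0$ and $f(y)=-\operatorname{sgn}(y)\sqrt{|y|}$. Let $D$ consist of jumps $5\cdot2^{-k}$ at $t_k=1-2^{-k}$, $k\ge1$. Both $Y=0$ and $Y=\sum_{k\ge0}(-1/4)^k1_{[t_k,t_{k+1})}$ are solutions, although $f$ is decreasing.

## 5. Arbitrary random times

Let $\vartheta$ be any random time with values in $(0,\infty]$. Let $A=1_{[\vartheta,\infty)}$, with dual $\mathbb F$-optional projection $A^o$. Let $G$ and $\tilde G$ be the $\mathbb F$-optional projections of $1_{[0,\vartheta)}$ and $1_{[0,\vartheta]}$. Put
$$m=G+A^o,\qquad d\Gamma=1_{\{\tilde G>0\}}\tilde G^{-1}dA^o,\qquad N=A-\Gamma^\vartheta .$$
We use the following standard facts [2, 3, 6].

* A $\mathbb G$-predictable process agrees on $(0,\vartheta]$ with an $\mathbb F$-predictable one. A $\mathbb G$-optional process agrees on $[0,\vartheta)$ with an $\mathbb F$-optional one. Every $\mathbb G$-stopping time bounded by $\vartheta$ equals $\sigma\wedge\vartheta$ for an $\mathbb F$-stopping time $\sigma$.
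* The process $m$ is an $\mathbb F$-martingale, $N$ is a $\mathbb G$-martingale, and $\tilde G=G_-+\Delta m=G+\Delta A^o$.
* We have $G>0$ on $[0,\vartheta)$ and $\tilde G>0$ on $[0,\vartheta]$. The process $1_{(0,\vartheta]}/G_-$ is $\mathbb G$-locally bounded.
* For every $\mathbb F$-local martingale $L$, the following is a $\mathbb G$-local martingale:
$$\tilde L=L^\vartheta-L_0-1_{(0,\vartheta]}\tilde G^{-1}\cdot[L,m]+1_{(0,\vartheta]}\cdot\Big(\sum\Delta L\,1_{\{\tilde G=0<G_-\}}\Big)^{\mathrm p,\mathbb F}.\tag{10}$$

Since $1-\Delta\Gamma=G/\tilde G$ on $\{\tilde G>0\}$, every $\mathbb F$-optional $H\ge0$ satisfies
$$\mathbb E[H_\vartheta(1-\Delta\Gamma_\vartheta);\vartheta<\infty]=\mathbb E\int HG\,d\Gamma=\mathbb E\int_{(0,\vartheta)}H\,d\Gamma.\tag{11}$$

As in [1], the data $X,R,D,f,g$ are given by their $\mathbb F$-optional versions, $h=0$, and
$$\hat X=X1_{[0,\vartheta)}+R_\vartheta1_{[\vartheta,\infty)}.$$
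We assume that $\hat X_\rho$ and $\sup_{t<\rho}X_t^+$ are in $L^2$.

### 5.1 Reduction

Here $f_s(y)$ and $g_s(y)$ need only be jointly measurable. This includes generators evaluated along a pair $(Z,U)$. The *$\mathbb G$-equation* is (2) with $T=\rho$, $\xi=\hat X_\rho$ and $V=0$. The *$\mathbb F$-equation* is
$$
\begin{aligned}
\bar Y_t={}&G_\tau X_\tau+\int_{(t,\tau]}R\,dA^o+\int_{(t,\tau]}\big(Gf(Y)+\Delta A^of(R)\big)dD^r\\
&+\sum_{t\le s<\tau}G_sg_s(Y_s)\Delta^+D_s-(\bar M_\tau-\bar M_t)+\bar K_\tau-\bar K_t ,
\end{aligned}\tag{12}
$$
reflected at $GX$. Here $Y=1_{\{G>0\}}\bar Y/G$ and $0\cdot(-\infty)=0$.

Call a solution *integrable* if its first component is of class (D) and each generator term has integrable variation.

**Theorem 2.** *For every $\vartheta$, the formula*
$$\hat Y=Y1_{[0,\vartheta)}+R_\vartheta1_{[\vartheta,\infty)}$$
*is a bijection from the integrable solutions of (12) onto those of the $\mathbb G$-equation. Their martingales satisfy, on $[0,\rho]$,*
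$$\hat M=G_-^{-1}\cdot\widetilde{\bar M}-aG_-^{-1}\cdot\tilde m+U\cdot N,\tag{13}$$
*where*
$$a=1_{\{G_->0\}}\frac{\bar Y_--\Delta\bar K}{G_-},\qquad U=1_{\{G>0\}}\big(R-Y+(f(R)-f(Y))\Delta D\big).$$
*If $\bar M=\bar Z\cdot W$ and $m=1+Z^m\cdot W$ for an $\mathbb F$-local martingale $W$, then $\hat M=Z\cdot\tilde W+U\cdot N$ with $Z=1_{\{G_->0\}}(\bar Z-aZ^m)/G_-$.*

The use of Snell envelopes follows [5], and (13) is modelled on the representation in [6].

*Proof.* **The bijection.** An optional process is determined by its terminal value and its expectations at stopping times. Hence (7) is equivalent to
$$Y_T=\xi,\qquad\mathbb E[Y_\sigma+V_\sigma]=\sup_{\sigma'\ge\sigma}\mathbb E[X_{\sigma'}+V_{\sigma'}]\quad\text{for all }\sigma.\tag{14}$$

Take any $\mathbb F$-optional $Y$, define $\hat Y$ as above, and put $\bar Y=GY$. Let $\hat V=F(\hat Y)$, and let $\bar V$ be the sum of $R\cdot A^o$ and the generator terms in (12). The optional projections of $1_{[0,\vartheta)}$ and $\Delta A$ are $G$ and $\Delta A^o$. So the integrability requirements on the generator terms coincide. When they hold, every $\mathbb F$-stopping time $\sigma\le\tau$ satisfies
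$$\mathbb E(\hat Y+\hat V)_{\sigma\wedge\vartheta}=\mathbb E(\bar Y+\bar V)_\sigma,\qquad\mathbb E(\hat X+\hat V)_{\sigma\wedge\vartheta}=\mathbb E(GX+\bar V)_\sigma .$$

Every $\mathbb G$-stopping time between $\sigma\wedge\vartheta$ and $\rho$ equals $\sigma'\wedge\vartheta$ with $\sigma\le\sigma'\le\tau$. Also, $\hat Y_\rho=\hat X_\rho$ if and only if $\bar Y_\tau=G_\tau X_\tau$. Doob's inequality gives $\sup_{t<\tau}(GX)_t^+\in L^2$. Thus (14) applies in both filtrations, and holds in one exactly when it holds in the other.

Every $\mathbb G$-solution comes from such a $Y$, which is unique on $\{G>0\}\cap[0,\tau]$. From the first zero of $G$ onwards, $GX=0$ and $\bar V$ is constant. By (7), every integrable solution of (12) therefore vanishes on $\{G=0\}$ and equals $GY$. This proves the bijection.

**The martingales.** Put $\phi=Y+f(Y)\Delta D$ and $\psi=R+f(R)\Delta D$. Let $a'$ be $\mathbb F$-predictable and equal to $\hat Y_--\Delta K$ on $(0,\rho]$. The two equations give
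$$\Delta\hat M=\phi+(\psi-\phi)\Delta A-a'\quad\text{on }(0,\rho],$$
$$\Delta\bar M=G\phi+\psi\Delta A^o-G_-a\quad\text{on }(0,\tau]\cap\{G_->0\}.$$

We first check that $U\cdot N$ is a local martingale. Localize by times $\sigma\wedge\vartheta\le\rho$ up to which $\Gamma$ is bounded and $\sup|\hat M|$ is integrable. From $|U|\le|\psi-a'|+|\phi-a'|$ and (11),
$$\mathbb E\int_0^\sigma G|U|\,d\Gamma\le\mathbb E[|\Delta\hat M_\vartheta|;\vartheta\le\sigma]+\mathbb E\int_0^{\sigma\wedge\vartheta}|\Delta\hat M|\,d\Gamma<\infty .$$
Since $dN=(1-\Delta\Gamma)\,dA-1_{(0,\vartheta)}d\Gamma$, identity (11) shows that $(U\cdot N)^\sigma$ has integrable variation and mean zero at all stopping times. It is therefore a martingale.

Let $L$ be the left side of (13) minus the right side. It is a $\mathbb G$-local martingale. On $\{\tilde G=0<G_-\}$ we have $\Delta\bar M=-G_-a=a\Delta m$. Hence the last terms of (10) cancel in (13). The first two terms on the right of (13) thus have combined jump
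$$\frac{\Delta\bar M-a\Delta m}{\tilde G}=\phi+(\psi-\phi)\Delta\Gamma-a .$$
Also $U\Delta N=(\psi-\phi)(\Delta A-\Delta\Gamma)$ on $(0,\rho]$, because $\Delta N=0$ where $G=0$. So $\Delta L=a-a'$ is predictable, and therefore zero.

Finally, $G\hat Y_+=\bar Y_+$ on $[0,\rho)$. Integration by parts in $\mathbb G$ shows that $G_-\cdot\hat M+\hat Y_-\cdot m^\rho-\bar M^\rho$ is FV. So is
$$(\hat Y_--a)\cdot m^\rho=G_-^{-1}\cdot[\bar K^r,m^\rho].$$
Hence $L$ is a continuous FV local martingale, and $L=0$.

For the last assertion, (10) gives $\widetilde{H\cdot W}=H\cdot\tilde W$ for bounded $\mathbb F$-predictable $H$. For a general local martingale integrand $H$, the integrals
$$H1_{\{|H|\le k\}}\cdot\tilde W=1_{\{|H|\le k\}}\cdot\widetilde{H\cdot W}$$
converge in the semimartingale topology. So $H$ is $\tilde W$-integrable and the identity persists. ∎

### 5.2 Well-posedness of (1)

As in [1], let $W$ be a $d$-dimensional $\mathbb F$-local martingale with the predictable representation property. We use the spaces of Section 2 for $\mathbb G$ and $T=\rho$.

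A pair $(Z,U)$, null at time $0$, is *admissible* if $Z$ is $\mathbb F$-predictable, $U$ is $\mathbb F$-optional, $Z\cdot\tilde W$ and $U\cdot N$ are local martingales, and their sum $M$ lies in $\mathcal H$. For such a pair, on $[0,\rho]$,
$$\langle M\rangle=\langle Z\cdot\tilde W\rangle+\big(U^2(1-\Delta\Gamma)\cdot\Gamma^\vartheta\big)^{\mathrm p,\mathbb G}.\tag{15}$$

To see this, note that by (10), $\Delta M=j+U(\Delta A-\Delta\Gamma)$ on $(0,\rho]$, where $j$ is a thin $\mathbb F$-optional process equal there to $\Delta(Z\cdot\tilde W)$. On the thin set $\{j\ne0\}\cup\{\Delta A^o>0\}$, the $\mathbb F$-optional projection of $(\Delta M)^2$ on $(0,\tau]$ is
$$G(j-U\Delta\Gamma)^2+\Delta A^o\big(j+U(1-\Delta\Gamma)\big)^2=\tilde G\big(j^2+U^2\Delta\Gamma(1-\Delta\Gamma)\big).$$
Off that set the only jump is $U_\vartheta$, which contributes $U^2\,d(A^o)^c$. Integrating against nonnegative predictable processes gives (15).

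**Theorem 3.** *Let $\vartheta$ be arbitrary. Suppose that $f^M=f(\cdot,Z,U)$ and $g^M=g(\cdot,Z,U)$ satisfy (H1)–(H4) for admissible pairs, with $\kappa+\beta^{-1/2}<1$, and that $\|\hat X_\rho\|_w<\infty$. Then (1) has a solution with $\hat Y\in\mathcal S$ and $(Z,U)$ admissible. The processes $\hat Y$, $Z\cdot\tilde W$, $U\cdot N$ and $K$ are unique.*

*Proof.* Let $\mathcal H^0$ consist of those $M\in\mathcal H$ for which $\Delta M_\vartheta=H_\vartheta$ on $\{\vartheta\le\tau\}$, for some $\mathbb F$-optional $H$. This subspace is closed and stable under bounded predictable integration.

Admissible pairs give elements of $\mathcal H^0$. Conversely, each $M\in\mathcal H^0$ comes from an admissible pair. To see this, apply Theorem 2 with $\hat Y=M$, $f=g=0$, $X=-\infty$ before $\tau$, and $R$ and $X_\tau$ chosen so that $\hat X_\rho=M_\rho$. By (H3), $F(Y,M)$ does not depend on which pair represents $M$.

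Let $\pi$ be the orthogonal projection of $\mathcal H$ onto $\mathcal H^0$. Stability gives $d\langle\pi M\rangle\le d\langle M\rangle$. So $F(Y,\pi M)$ satisfies (H1)–(H4), and Theorem 1 gives a unique solution. On $\{\vartheta\le\tau\}$, its martingale satisfies
$$\Delta M_\vartheta=R_\vartheta+f_\vartheta(R_\vartheta,Z_\vartheta,U_\vartheta)\Delta D_\vartheta-\hat Y_{\vartheta-}+\Delta K_\vartheta,$$
where $(Z,U)$ represents $\pi M$. The last two terms come from predictable processes, so $M\in\mathcal H^0$. Thus $M=\pi M$ and (1) holds.

Any solution of (1) in the stated class solves this same equation. Uniqueness of the two integrals separately follows from (15). ∎

**An explicit case.** Let $|(z,u)|_s$ be an optional seminorm with
$$|(z,u)|^2\,dD^r\le z^\top d[\tilde W]z+u^2(1-\Delta\Gamma)\,d\Gamma\quad\text{on }(0,\rho].$$
One may use $\langle\tilde W\rangle$ in place of $[\tilde W]$ when it exists. Suppose that:

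* $X,R,f,g$ are bounded, and $g=g_s(y)$ is continuous and nonincreasing;
* $f$ is uniformly Lipschitz in $y$, and $\gamma$-Lipschitz in $(z,u)$ for this seminorm;
* $D$ and the $\mathbb G$-compensator of $D^r$ have all exponential moments at $\rho$.

By (15) and Lemma 1, Theorem 3 then applies under the single further condition $\gamma^2\Delta D\le\kappa^2<1$. The solution is integrable, so Theorem 2 applies to it as well.

## 6. The Brownian equation of [1]

Let $\mathbb F$ be generated by a Brownian motion $W$. Let $\tau$ be bounded, and let $X,R$ be bounded and optional. Consider (1) with generator term
$$f^1(\hat Y,Z,U)\,dt+f^2(\hat Y)\,d\Gamma .$$
The integral $U\cdot N$ need not determine $U$ almost everywhere for $dt$. As in [1], we fix the version given by the formula in Theorem 2, so that $U=R-\hat Y$ for $dt$-almost every $t<\rho$. Solutions are sought with $\sup|\hat Y|\in L^2$ and a square-integrable martingale part.

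**Theorem 4.** *Let $f^1$ be bounded and uniformly Lipschitz. Let $f^2$ be bounded, continuous and nondecreasing. For every $\vartheta$, the equation has a minimal and a maximal solution, with or without reflection. If $f^2$ is $\mu_0$-Lipschitz with $\mu_0<1$, the solution is unique. For $\mu_0=1$, uniqueness can fail.*

In the notation of [1], $f^i=-F^i$, so the monotonicity is the one assumed there.

*Proof.* **Moments of $\Gamma$.** Since $N$ is a martingale, $\mathbb E[\Gamma_\rho-\Gamma_\sigma\mid\mathcal G_\sigma]\le1$ for $\sigma\le\rho$. We also have
$$\mathbb Ee^{c\Gamma_\rho}<\infty\qquad(0<c<1).\tag{16}$$
Indeed, let $\sigma=\tau\wedge\inf\{t:\Gamma_t\ge k\}$, $I=(0,\sigma]\cap(0,\vartheta)$ and $\Gamma'=\int_Id\Gamma\le k+1$. By (11) and $e^{cx}(1-x)\le1$ on $[0,1]$,
$$\mathbb Ee^{c\Gamma'}-1\le c\,\mathbb E\int_Ie^{c\Gamma}d\Gamma=c\,\mathbb E[e^{c\Gamma_\vartheta}(1-\Delta\Gamma_\vartheta);\vartheta\le\sigma]\le c\,\mathbb Ee^{c\Gamma'} .$$
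Let $k\to\infty$ and use $\Delta\Gamma\le1$.

**A fixed forcing.** The process $\tilde W$ is continuous, with bracket $(t\wedge\vartheta)\mathrm{Id}$. Put $Z=d\langle M,\tilde W\rangle/dt$. The generator $\int f^1(Y,Z,R-Y)\,dt$ satisfies (H1)–(H4) with $\kappa=0$ and bounded weights.

For each càdlàg forcing with $|dV|\le\|f^2\|_\infty\,d\Gamma$, Theorem 1 and (16) give a unique solution $Y^V$. These solutions are uniformly bounded, by (7) and the conditional bound on $\Gamma$.

Given two of them, the Lipschitz property lets us write
$$f^1(Y,Z,R-Y)=aY+b^\top Z+c$$
for both, with the same processes $a,b,c$. Here $a,b$ are bounded and $\int_0^\rho|c|\,dt\in L^2$.

The density $\mathcal E(b\cdot\tilde W)_\rho$ has all moments and defines an equivalent probability $\mathbb P^*$. By Girsanov's theorem, under $\mathbb P^*$ both processes solve (2) with generator $\int(aY+c)\,dt$ and their own forcings. Multiply by $\exp(\int a\,dt)$ and apply (7) under $\mathbb P^*$. This shows that
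$$dV\le dV'\ \Longrightarrow\ Y^V\le Y^{V'}.\tag{17}$$

**Existence.** Let $Y^0$ have forcing $-\|f^2\|_\infty\Gamma$, and let $Y^{k+1}$ have forcing $f^2(Y^k)\cdot\Gamma$. By (17), the sequence increases to a bounded process $Y$ and lies below every solution.

By dominated convergence, $f^2(Y^k)\cdot\Gamma\to f^2(Y)\cdot\Gamma$ in $\mathcal V$. The stability estimate shows that $Y$ is the solution with forcing $f^2(Y)\cdot\Gamma$. Theorem 2, applied with driver $t+A^o$, puts its martingale in the form $Z\cdot\tilde W+U\cdot N$ with the required $U$. So $Y$ is the minimal solution. Starting from $+\|f^2\|_\infty\Gamma$ gives the maximal one.

**Uniqueness.** Linearize two solutions as above. Under $\mathbb P^*$, both solve the equation with generator $\int aY\,dt+f^2(Y)\cdot\Gamma$ and forcing $\int c\,dt$. This generator satisfies (H2) with $\Phi\le\mathrm{const}\cdot e^{\mu_0\Gamma}$.

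If $\mu_0<1$, then (16) and Hölder's inequality give $\Phi_\rho\in L^1(\mathbb P^*)$. After the normalization of §3.1, both solutions are of class (D) under $\mathbb P^*$. They coincide by (6).

**Failure at $\mu_0=1$.** Let $\vartheta$ be uniform on $(0,1)$ and independent of $W$. Take $\tau=1$, $X=R=f^1=0$ and $f^2(y)=(y\wedge1)^+$. For every $c\in[0,1]$,
$$\hat Y=c1_{[0,\vartheta)},\qquad Z=0,\qquad U=-c,\qquad K=0$$
is a solution. ∎
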